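\documentclass[1p]{elsarticle}
\usepackage{mathptmx,amsmath,amssymb}

\newcommand{\St}{\mathbb{S}}
\newcommand{\Bl}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\com}{\mathrel{<\!\!>}}
\newcommand{\sq}{\sqsubset}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\lin}{\mathit{lin}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\py}{\mathsf{y}}
\newcommand{\pz}{\mathsf{z}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\EOD}{\hfill{\scriptsize$\blacksquare$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Which Monoids of Step Sequences Are Represented by\\ Generalized Stratified Order Structures?}
\author{Claude}
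\date{Autonomous unpublished manuscript}

\begin{abstract}
Janicki and L\^e proved that each generalized comtrace is the set of stratified extensions of a generalized stratified order structure, and the same is now known for step traces. We ask which event-preserving congruences on step sequences have this property. First we answer the question for all cancellative congruences: the representable ones are in bijection with explicit finite objects, called \emph{block alphabets}. They are exactly the congruences with a compositional representation, they can be recognized from a presentation in polynomial time, and their number is doubly exponential in the number of events. Then we show that no effective criterion exists without cancellativity. Representability is $\Pi^0_1$-complete, even when every equation just splits a step in two.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

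A Mazurkiewicz trace is both a congruence class of words and the set of linear extensions of a partial order \cite{DR}. When events can be observed simultaneously, words give way to step sequences and partial orders to pairs of relations. The agreement between the two views must then be proved again.

This has been done for several kinds of alphabets. Janicki and Koutny \cite{JK95} represented \emph{comtraces} by stratified order structures, and L\^e \cite{Le} identified the structures that arise. Janicki and L\^e \cite{JL11} added an interleaving relation and obtained \emph{generalized comtraces} (\emph{g-comtraces}). Their main theorem \cite[Theorem~16]{JL11} states that the \emph{generalized stratified order structure} (\emph{gso-structure}) $G_{[s]}$ of a g-comtrace $[s]$ satisfies
\begin{equation}\label{eq:rep}
\ext(G_{[s]})=\{\lhd_u\mid u\in[s]\}.
\end{equation}
In words, the ``not later than'' and ``non-simultaneously'' invariants of a class admit no runs besides its members. The most general result of this kind known to us is the theorem of Janicki, Kleijn, Koutny and Mikulski for \emph{step traces} \cite{JKKM16}; see also \cite{JKKM19,JKM18}.

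In all of these theorems the steps and the equations come from binary relations on events. There are many other equational monoids of step sequences, for instance the \emph{absorbing monoids} of \cite{JL08}, whose equations $A=BC$ may be chosen freely. Our aim is to find the exact scope of \eqref{eq:rep}.

\subsection{A motivating example}

\begin{example}\label{ex:issue}
A processor has instructions $a,b,c$ and issues at most two of them in a cycle. Two instructions issued together take effect in alphabetical order. The steps are thus the sets of one or two instructions, and the equations are
\[
\{a,b\}=\{a\}\{b\},\qquad \{a,c\}=\{a\}\{c\},\qquad \{b,c\}=\{b\}\{c\}.
\]
This is not a monoid of g-comtraces or step traces, because all pairs are steps and $\{a,b,c\}$ is not. Yet the class
\[
\bigl\{\,\{a\}\{b\}\{c\},\ \{a,b\}\{c\},\ \{a\}\{b,c\}\,\bigr\}
\]
satisfies \eqref{eq:rep}. It is described by ``$a$ not later than $b$'', ``$b$ not later than $c$'' and ``$a$ not simultaneous with $c$''. The last invariant is absent from the class of $\{a\}\{c\}$, so it depends on what lies \emph{between} the two occurrences.

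Now let the instructions be independent, that is, add the three equations with reversed right-hand sides. The class of $\{a\}\{b\}\{c\}$ then has no invariants at all. The forbidden run $\{a,b,c\}$ becomes an extension, and \eqref{eq:rep} fails. \EOD
\end{example}

\subsection{Summary of contributions}

Call a congruence \emph{representable} if all its classes satisfy \eqref{eq:rep}. We assume nothing about the set of steps or the shape of the equations, except that events are preserved.
\begin{enumerate}
\item We list all cancellative representable congruences and give a closed formula for their gso-structures (Theorems~\ref{th:rep} and~\ref{th:class}). Equation \eqref{eq:rep} for g-comtraces and for step traces is a short corollary. Over $n$ events those two models give $2^{O(n^2)}$ congruences, while our list has at least $2^{2^{n-1}-1}$ members.
\item Whether a presentation defines a congruence on the list is decidable in polynomial time (Corollary~\ref{cor:poly}).
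\item Representability alone is undecidable, already for absorbing monoids and for congruences on words (Theorem~\ref{th:und}). So the criterion has no effective extension to all presentations.
\end{enumerate}

For words, the question was studied by Bauget and Gastin \cite{BG}. They showed that only trace congruences have a modular representation by partial orders, and gave separate necessary and sufficient conditions for the general case. Theorem~\ref{th:class} is a step sequence counterpart of their first result, but its answer is larger than the known models. Our blocks are the \emph{indivisible steps} that Mikulski \cite{Mik} used to relate comtraces to traces; see \cite{JM} for the algebra of step traces. Collapsing the cycles of weak causality is taken from \cite{Le}. The rules in our undecidability proof are variations on the producer/consumer congruence of \cite{BG}. A combination of forward and backward one-sided checks also causes undecidability, in a different setting, in \cite{KS}.

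\subsection{Organization}

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:block} introduces block alphabets and proves \eqref{eq:rep} for them. Section~\ref{sec:class} proves the converse, and Section~\ref{sec:und} deals with arbitrary congruences. One technical proof is placed in the appendix.

\section{Step Sequences, Relational Structures and Traces}\label{sec:back}

\subsection{Step sequences and congruences}

Let $E$ be a finite set of events and $\St$ any set of non-empty subsets of $E$, called \emph{steps}. For $u\in\St^*$, let $\Sigma_u$ be its set of \emph{occurrences}. The $i$-th occurrence of $e$ is written $e^{(i)}$ and has label $l(e^{(i)})=e$. The index of the step containing $\alpha$ is $pos_u(\alpha)$. We view a stratified order as an ordered partition into non-empty \emph{strata}. The steps of $u$ give such an order $\lhd_u$ on $\Sigma_u$, and $\lhd_u$ determines $u$.

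All congruences on $\St^*$ are assumed \emph{event-preserving}: $u\equiv v$ implies $\Sigma_u=\Sigma_v$. A congruence is \emph{cancellative} if $xuy\equiv xvy$ implies $u\equiv v$.

\subsection{Representability}

Let $G=(X,\com,\sq)$, where both relations are irreflexive and $\com$ is symmetric. The set $\ext(G)$ consists of the stratified orders on $X$ in which $\alpha,\beta$ lie in different strata whenever $\alpha\com\beta$, and $\alpha$ is not later than $\beta$ whenever $\alpha\sq\beta$. Put ${\prec}={\com}\cap{\sq}$. Then $G$ is a \emph{gso-structure} if ${\sq}\cup id_X$ is transitive and each of $\alpha\sq\beta\prec\gamma$ and $\alpha\prec\beta\sq\gamma$ implies $\alpha\prec\gamma$.

\begin{definition}[representable congruence]
For a class $[s]$, define $G_{[s]}=(\Sigma_s,\com,\sq)$ by
\begin{align*}
\alpha\com\beta&\iff \forall u\in[s].\ pos_u(\alpha)\neq pos_u(\beta),\\
\alpha\sq\beta&\iff \alpha\neq\beta\ \wedge\ \forall u\in[s].\ pos_u(\alpha)\le pos_u(\beta).
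\end{align*}
The congruence is \emph{representable} if \eqref{eq:rep} holds for all $s$. It is \emph{compositional} if, for all $x,u,y$, the restriction of $G_{[xuy]}$ to the occurrences of the factor $u$ is $G_{[u]}$, after the obvious renumbering. \EOD
\end{definition}

The structure $G_{[s]}$ is always a gso-structure, since $\alpha\prec\beta$ says that $pos_u(\alpha)<pos_u(\beta)$ throughout $[s]$. To prove \eqref{eq:rep} it suffices to find \emph{some} $G$ with $\ext(G)=\{\lhd_u\mid u\in[s]\}$. Indeed, the relations of such a $G$ are contained in those of $G_{[s]}$, so
$\{\lhd_u\mid u\in[s]\}\subseteq\ext(G_{[s]})\subseteq\ext(G)$.

\subsection{Traces}

For an irreflexive symmetric relation $I$ on an alphabet $\Bl$, the trace monoid $M(\Bl,I)$ is $\Bl^*$ modulo $AB=BA$ for $(A,B)\in I$. We use the following standard facts \cite{DR}.

Trace monoids are cancellative. A trace is the set of linear extensions of a labeled poset, in which elements whose labels are not $I$-related are comparable. We identify the trace with this poset. An ordered partition $(Q_1,\dots,Q_k)$ of a poset is \emph{monotone} if $p\le q$, $p\in Q_i$ and $q\in Q_j$ imply $i\le j$. The factorizations of a trace into non-empty traces correspond to its monotone partitions, the factors being the induced labeled posets.

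The parts of a monotone partition are convex. Conversely, every non-empty convex set is a part of a monotone partition whose other parts are singletons. The \emph{span} $\langle p,q\rangle$ is the least convex set containing $p$ and $q$. It is the interval between them if they are comparable, and $\{p,q\}$ otherwise. We regard it as a trace.

Finally, suppose that every pair of letters outside $I$ is contained in one of some given subalphabets, and that these contain no $I$-related pair. Then two words define the same trace iff they have the same projections onto all these subalphabets (the \emph{projection lemma}).

\section{Block Alphabets and Their Gso-structures}\label{sec:block}

The idea is to start from a trace monoid whose letters are sets of events, and to specify which traces fit into one step.

\begin{definition}[block alphabet]
Let $\Bl$ be a set of non-empty subsets of $E$, called \emph{blocks}. Let $I$ be a symmetric relation on $\Bl$ that relates only disjoint blocks, and let $\F$ be a set of non-empty traces in $M(\Bl,I)$. The triple $(\Bl,I,\F)$ is a \emph{block alphabet} if:
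\begin{enumerate}
\item[B1.] $\F$ contains every block, and every non-empty factor of each of its members.
\item[B2.] Distinct elements of a trace $\tr\in\F$ have disjoint labels, and the union $\bigcup\tr$ of these labels determines $\tr$ within $\F$.
\item[B3.] A non-empty trace belongs to $\F$ whenever all its spans do.
\end{enumerate}
Its steps are $\St=\{\bigcup\tr\mid\tr\in\F\}$. Its \emph{congruence} is the kernel of the homomorphism $\varphi:\St^*\to M(\Bl,I)$ given by $\varphi(\bigcup\tr)=\tr$. \EOD
\end{definition}

This congruence is event-preserving by B2. It is cancellative because $M(\Bl,I)$ is.

Let $s\in\St^*$. The elements of $\varphi(s)$ whose label contains an event $e$ form a chain. For $\alpha=e^{(i)}\in\Sigma_s$, let $\hat\alpha$ be the $i$-th element of this chain.

\begin{theorem}\label{th:rep}
The congruence of a block alphabet is representable and compositional. The relations of $G_{[s]}$ are
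\begin{equation}\label{eq:formula}
\alpha\sq\beta\iff\alpha\neq\beta\wedge\hat\alpha\le\hat\beta,
\qquad\qquad
\alpha\com\beta\iff\langle\hat\alpha,\hat\beta\rangle\notin\F .
\end{equation}
\end{theorem}

\begin{proof}
The members of $[s]$ correspond to the factorizations of $\varphi(s)$ into members of $\F$, that is, to the monotone partitions with all parts in $\F$. For $u\in[s]$, the order $\lhd_u$ is the preimage of the corresponding partition under $\alpha\mapsto\hat\alpha$.

Let $G$ be defined by \eqref{eq:formula}. A stratified order respects $\sq$ iff it is the preimage of a monotone partition. It then respects $\com$ iff the span of any two elements of the same part is in $\F$. The parts are convex, so these spans can be computed inside the parts. By B1 and B3, the condition says that all parts are in $\F$. Hence $\ext(G)=\{\lhd_u\mid u\in[s]\}$. This proves representability, and shows that the relations of $G$ are contained in those of $G_{[s]}$.

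If $\hat\alpha\not\le\hat\beta$, some linear extension puts $\hat\beta$ before $\hat\alpha$. If $\langle\hat\alpha,\hat\beta\rangle\in\F$, some monotone partition has this span as a part and singletons elsewhere. Both partitions give members of $[s]$, so $G=G_{[s]}$.

Finally, $\varphi(u)$ is a convex subset of $\varphi(xuy)$, with the same order and the same spans. So \eqref{eq:formula} gives compositionality. \qed
\end{proof}

We next recover the earlier models. Let $sim$ and $com$ be irreflexive symmetric relations on $E$, and let $com\cap sim\subseteq ser\subseteq sim$. Take the non-empty cliques of $sim$ as steps, with the equations
\begin{equation}\label{eq:old}
B\cup C=BC\ \text{ if }B\times C\subseteq ser,
\qquad
BC=CB\ \text{ if }B\times C\subseteq com .
\end{equation}
The g-comtraces over $(E,sim,ser,inl)$ are the case $com=inl$, where $inl\cap sim=\emptyset$. Step traces with sequentialisability relation $seq$ are the case $ser=sim\cap seq$ and $com=seq\cap seq^{-1}$.

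\begin{corollary}\label{cor:old}
The congruence defined by \eqref{eq:old} is the congruence of a block alphabet. In particular, g-comtraces and step traces satisfy \eqref{eq:rep} and \eqref{eq:formula}.
\end{corollary}

\begin{proof}
Draw an arc from $a$ to $b$ if $a\ne b$ and $(b,a)\notin ser$. Let $\Bl$ consist of the steps that induce strongly connected graphs. Let $(A,B)\in I$ if $A\times B\subseteq com$ or $A\times B\subseteq ser\cap ser^{-1}$. Call a non-empty word $A_1\ldots A_k$ over $\Bl$ \emph{serial} if $A_i\times A_j\subseteq ser$ for all $i<j$. Its union is then a step. The serial words with union $C$ are the topological orderings of the strong components of $C$.

These words form exactly one trace $\varphi(C)$. Any two of them are connected by exchanges of adjacent components with no arc between them, and such components are $I$-related. Conversely, exchanging adjacent $I$-related blocks keeps a word serial, since $com\cap sim$ is symmetric and contained in $ser$.

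Extend $\varphi$ to $\St^*$. It respects the first equation of \eqref{eq:old}, as serial words for $B$ and $C$ then concatenate to a serial word. It respects the second, as each block of $B$ is then $I$-related to each block of $C$. Moreover, \eqref{eq:old} equates each step with its serial words, and $AB$ with $BA$ for $(A,B)\in I$. So the congruence is the kernel of $\varphi$.

Put $\F=\varphi(\St)$. Conditions B1 and B2 are immediate. For B3, take a linear extension of a trace whose spans are in $\F$. Its restriction to each span is serial. Any two elements lie in a span, so the whole word is serial. \qed
\end{proof}

\begin{example}
If $I=\emptyset$, then B3 holds automatically, because a chain is the span of its ends. Hence the first monoid of Example~\ref{ex:issue} is representable. In the second one, the antichain on $a,b,c$ violates B3.

More generally, let $|E|=n$, fix $e\in E$, and let all non-empty sets be steps. Choose any family $\mathcal K$ of sets properly containing $\{e\}$, and impose $K=\{e\}(K\setminus\{e\})$ for $K\in\mathcal K$. This is the congruence of a block alphabet with $\Bl=\St\setminus\mathcal K$ and $I=\emptyset$. We obtain $2^{2^{n-1}-1}$ different congruences, while \eqref{eq:old} yields at most $2^{3n^2}$. \EOD
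\end{example}

\section{Cancellative Representable Congruences}\label{sec:class}

We now show that block alphabets exhaust the cancellative case.

\begin{theorem}\label{th:class}
For any set of steps $\St$ and any event-preserving congruence $\equiv$ on $\St^*$, the following are equivalent:
\begin{enumerate}
\item $\equiv$ is representable and cancellative;
\item $\equiv$ is representable and compositional;
\item $\equiv$ is the congruence of a block alphabet.
\end{enumerate}
The block alphabet is uniquely determined by $\equiv$.
\end{theorem}

\begin{proof}
$(3)\Rightarrow(2)$ is Theorem~\ref{th:rep}.

$(2)\Rightarrow(1)$. If $xuy\equiv xvy$, then $u$ and $v$ occupy the same occurrences. Hence $G_{[u]}=G_{[v]}$, and \eqref{eq:rep} gives $u\equiv v$.

$(1)\Rightarrow(3)$. Define
\begin{equation}\label{eq:AI}
\Bl=\{A\in\St\mid [A]=\{A\}\},\qquad
I=\{(A,B)\in\Bl^2\mid A\cap B=\emptyset,\ AB\equiv BA\}.
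\end{equation}
Fix $s$ and consider $G_{[s]}$. Let $P$ be the quotient poset of the preorder ${\sq}\cup id$, and call its elements \emph{clusters}. The members of a cluster are simultaneous throughout $[s]$, so no two of them are related by $\com$. Label each cluster by its set of events. By \eqref{eq:rep}, every linear extension of $P$ gives a member of $[s]$.

We claim that these members are exactly the words in $[s]\cap\Bl^*$. The label $A$ of a cluster is in $\Bl$. Otherwise $A$ is congruent to a sequence of at least two steps, and substituting it would separate two members of the cluster. Conversely, let $xCy\in[s]$, where the step $C$ contains several clusters. Listing them in an order compatible with $P$ gives an extension of $G_{[s]}$, hence some $xwy\in[s]$ with $w\ne C$. Cancellation yields $C\equiv w$, so $C\notin\Bl$. This proves the claim.

Any two linear extensions of $P$ are connected by exchanges of adjacent incomparable clusters. The labels $A,B$ of such clusters are disjoint, since $e^{(i)}\sq e^{(j)}$ for $i<j$. Cancellation gives $AB\equiv BA$, so $(A,B)\in I$. As $[s]$ is also closed under $I$-commutations, $\varphi(s)=[s]\cap\Bl^*$ is a single trace, and its poset is $P$. The map $\varphi:\St^*\to M(\Bl,I)$ is a homomorphism with kernel $\equiv$.

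Put $\F=\varphi(\St)$. Event preservation gives $\bigcup\varphi(C)=C$ and B2. For a non-empty convex $Q\subseteq P$ we have
\begin{equation}\label{eq:mutex}
Q\in\F\iff\text{no two occurrences in the clusters of $Q$ are related by }\com .
\end{equation}
To see this, take a linear extension $xwy$ of $P$ in which $w$ lists $Q$. If $Q\in\F$, then $w\equiv C$ for a step $C$, and all the occurrences concerned are simultaneous in $xCy\in[s]$. If the right-hand side holds, merging $w$ into one stratum gives an extension of $G_{[s]}$. So $xCy\in[s]$ for a step $C$, and cancellation gives $w\equiv C$.

Every trace is of the form $\varphi(s)$. The right-hand side of \eqref{eq:mutex} passes to subsets and is a condition on pairs. This gives B1 and B3.

For uniqueness, note that any block alphabet satisfies \eqref{eq:AI} and $\F=\{[C]\cap\Bl^*\mid C\in\St\}$. \qed
\end{proof}

\begin{corollary}\label{cor:poly}
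Given a list of steps and a finite list of event-preserving equations, one can decide in polynomial time whether the congruence is both cancellative and representable, and if so compute its block alphabet.
\end{corollary}

\begin{proof}
Discard the trivial equations. Then the set $\Bl$ of \eqref{eq:AI} consists of the steps that are not a side of an equation. Any other step $C$ is equated with a sequence of smaller steps partitioning it. By recursion we find $\psi(C)\in\Bl^*$ with $\psi(C)\equiv C$ and length at most $|C|$. Put $\psi(A)=A$ for $A\in\Bl$.

For all $A,B\in\Bl$, enumerate the class of $AB$ and reject as soon as a fourth member appears. This is correct, since over a block alphabet the only possible members are $AB$, $BA$ and $A\cup B$. If we have not rejected, we know $I$.

Next check that $\psi$ sends the two sides of each equation to the same trace. This is necessary by Theorem~\ref{th:class}. If it holds, the congruence is the kernel of $\psi:\St^*\to M(\Bl,I)$, and $\F=\psi(\St)$ satisfies B2. For B1 it suffices to test the deletion of one minimal or maximal element from each member of $\F$. A smallest counterexample to B3 has all its proper non-empty factors in $\F$, so it has the form $\tr A$ with $\tr\in\F$ and $A\in\Bl$. There are polynomially many such traces, and equality of traces is testable in polynomial time by the projection lemma. \qed
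\end{proof}

\section{Representability without Cancellation}\label{sec:und}

An \emph{absorbing monoid} \cite{JL08} has a set of steps closed under non-empty subsets, and equations $A=BC$ in which $A$ is the disjoint union of $B$ and $C$. From a two-counter machine we will build an absorbing monoid that is representable iff the machine does not accept. The main difficulty is that \emph{every} class must be controlled, including classes that encode no computation.

\subsection{From words to absorbing monoids}

Words are step sequences made of singletons. Call a set of words with the same occurrences \emph{definable} if it corresponds to the set of all total orders satisfying some list of conditions ``$\alpha$ before $\beta$''. A congruence on words is representable iff all its classes are definable.

Let $\to$ be a relation on $E$ with no cycles of length at most three. A word $a_1\ldots a_k$ is \emph{sorted} if $a_i\to a_j$ for all $i<j$.

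\begin{lemma}\label{lem:lift}
Let $\approx$ be a congruence on $E^*$ given by finitely many event-preserving equations $w=w'w''$, where $w,w',w''$ are non-empty and sorted. One can construct an absorbing monoid that is representable iff $\approx$ is.
\end{lemma}

\begin{proof}
Call $a,b$ \emph{adjacent} if $a\to b$ or $b\to a$, and let the steps be the non-empty cliques of this graph. Each step $A$ is a transitive tournament, so it has a unique sorted listing $\lin(A)$. Impose $A=BC$ whenever $\lin(A)=\lin(B)\lin(C)$ holds literally or is one of the given equations. Each step $A$ is then congruent to $\lin(A)$, read as a sequence of singletons. Hence
\[
u\equiv v\iff\lin(u)\approx\lin(v).
\]
If $\equiv$ is representable, the $\approx$-class of a word $w$ consists of the total orders in $\ext(G_{[w]})$, so it is definable.

Conversely, let the $\approx$-class of $\lin(s)$ be the set of linear extensions of a partial order $<$ on $\Sigma_s$. Take $\sq$ to be $<$. Put $\alpha\com\beta$ and $\beta\com\alpha$ if $\alpha\neq\beta$ have non-adjacent labels, or if $\alpha<\beta$ and $l(\beta)\to l(\alpha)$. A stratified order extends this structure iff each stratum is labeled injectively by a step and sorting the strata gives a linear extension of $<$. These are exactly the orders $\lhd_u$ with $u\equiv s$. \qed
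\end{proof}

\subsection{Shuffles of two words}

Fix a word of $n$ \emph{columns} and a word of $m$ \emph{tokens}, over disjoint alphabets. A shuffle of the two is described by a vector $0\le h_1\le\dots\le h_n\le m$, where $h_i$ counts the tokens to the left of column $i$. A \emph{move} exchanges column $i$ with an adjacent token $j$, and so switches $h_i$ between $j-1$ and $j$.

A symmetric system of allowed moves is \emph{left-determined} if the permission for such a move depends only on $i$, $j$ and $h_1,\dots,h_{i-1}$. The first $n-1$ columns then form a system of the same kind.

\begin{lemma}\label{lem:two}
In a left-determined system, let $K$ be the connected component of $(h_1,\dots,h_n)$, and let $K'$ be that of $(h_1,\dots,h_{n-1})$ in the system of the first $n-1$ columns. There is an interval $H$ such that $K$ is the set of non-decreasing vectors in $K'\times H$. In particular, every component is definable.
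\end{lemma}

\begin{proof}
We use induction on $n$, and also show that for each $M$ the members of $K$ with all coordinates at most $M$ are connected among themselves. For $n=0$ there is a single vector.

Deleting the last coordinate maps $K$ into $K'$. Let $F_j$ be the set of non-decreasing vectors in $K'\times\{j\}$. It is connected, by the induction hypothesis with $M=j$. So $K$ is a union of non-empty sets $F_j$. A move changes $j$ by at most one. Hence these $j$ form an interval $H$, and consecutive sets $F_j$ are joined by a move. Both assertions follow.

By iteration, $K$ is given by bounds $L_i\le h_i\le U_i$. Such a bound says that token $L_i$ precedes column $i$, or that column $i$ precedes token $U_i+1$, or is vacuous. \qed
\end{proof}

\subsection{Counter systems}

We will store the value of a counter in the number of tokens that can cross a column.

\begin{definition}[counter system]
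The tokens are letters $c_r$ with \emph{colour} $r\in\mathbb Z_{14}$, and we put $v_r=c_{r-4}c_{r-3}c_{r-2}c_{r-1}$. Each column $a$ has an even colour $\kappa(a)\in\mathbb Z_{14}$. Some pairs $(a',a)$ of consecutive columns with different colours are \emph{linked}. The rules are
\begin{align*}
\text{R1:}\quad& v_r\,c_r\,a\ \leftrightarrow\ v_r\,a\,c_r && \text{if } r\neq\kappa(a),\\
\text{R2:}\quad& v_r\,c_r\,a'a\ \leftrightarrow\ v_r\,a'a\,c_r && \text{if } r=\kappa(a)\text{ and $(a',a)$ is linked.}
\end{align*}
A pair $(a',a)$ of consecutive columns, linked or not, is \emph{live} in a component if some word of the component has the factor $v_rc_r\,a'a$, with $r=\kappa(a)$, at these columns. \EOD
\end{definition}

Given R1, the rule R2 is equivalent to the single move
\[
\text{R2}'\!:\quad v_r\,a'c_r\,a\ \leftrightarrow\ v_r\,a'a\,c_r .
\]
Apart from conditions on colours and links, R1 moves token $j$ across column $i$ when $h_{i-1}\le j-5$. Rule R2$'$ does so when $h_{i-1}=j-1$ and $h_{i-2}\le j-5$. Here missing coordinates count as $0$. Thus counter systems are left-determined.

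An \emph{operation} is one of $+1$, $0$, $-1$ and $\zero$. Its \emph{effect} is the number itself, and is $0$ for $\zero$. Let $o_1\ldots o_n$ be operations with effects $e_1,\dots,e_n$, and put $x_i=e_1+\dots+e_i$. The sequence is \emph{legal} if all $x_i\ge0$, and $x_i=0$ whenever $o_i=\zero$. Consecutive columns $a_0,\dots,a_n$ \emph{spell} it if, for all $i$,
\[
\kappa(a_i)-\kappa(a_{i-1})=4+2e_i,
\qquad\text{and}\qquad
(a_{i-1},a_i)\text{ is linked}\iff o_i\ne\zero .
\]

\begin{lemma}\label{lem:counter}
Let $a_0,\dots,a_n$ spell $o_1\ldots o_n$, where $o_1=o_n=\zero$.
\begin{enumerate}
\item Suppose that all pairs $(a_{i-1},a_i)$ are live in one component. The token word is arbitrary, and there may be further columns on both sides. If $o_k=\zero$ and none of $o_{k+1},\dots,o_i$ is $\zero$, then $e_{k+1}+\dots+e_i\ge0$.
\item Suppose that $o_1\ldots o_n$ is legal and there are no other columns. Then, for a suitable token word, all these pairs are live in one component.
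\end{enumerate}
\end{lemma}

The proof is a direct computation and is given in the appendix. The lemma checks only lower bounds, so we will read each counter twice, once in each direction.

\subsection{The congruence of a machine}

A \emph{machine} is a finite directed graph with distinct initial and final nodes, whose edges carry pairs of operations. Edges leaving the initial node or entering the final node carry $(\zero,\zero)$. The machine \emph{accepts} if some path from the initial to the final node is legal in both coordinates. Acceptance is $\Sigma^0_1$-complete, being the halting problem for two-counter machines that start and finish with empty counters \cite{Min}.

We use four \emph{tracks}. Tracks $1$ and $2$ read the two counters from left to right. Tracks $3$ and $4$ read the same counters, respectively, from right to left with negated effects.

Build a finite directed graph $\mathcal H$ whose vertices are a source $\sigma$, a sink $\tau$, \emph{gates}, and \emph{$t$-columns} for $t=1,\dots,4$. Its paths from $\sigma$ to $\tau$ have the form
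\begin{equation}\label{eq:path}
\sigma\ \mathbf a_0\ g_1\ \mathbf a_1\ \ldots\ g_n\ \mathbf a_n\ \tau,
\qquad \mathbf a_i=a_i^1a_i^2a_i^3a_i^4,
\end{equation}
where $g_i$ is a gate and $a_i^t$ is a $t$-column. Every edge lies on such a path. We require the following.
\begin{itemize}
\item Each gate carries an edge of the machine. The sequences carried by the paths \eqref{eq:path} are exactly the machine paths from the initial to the final node.
\item Each column has an even colour. If $g_i$ has effect $e$ on counter $t\in\{1,2\}$, then
\[
\kappa(a_i^t)-\kappa(a_{i-1}^t)=4+2e,\qquad \kappa(a_{i-1}^{t+2})-\kappa(a_i^{t+2})=4-2e .
\]
\item Each vertex other than $\tau$ has a \emph{position} in $\mathbb Z_{30}$, which increases by one along edges between such vertices.
\end{itemize}
To obtain $\mathcal H$, let a vertex record its kind, its position, the current node or edge of the machine, and four current colours.

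A \emph{$t$-link} is a six-vertex path from a $t$-column to the next $t$-column, whose gate does not perform $\zero$ on the counter of track $t$.

The alphabet $E$ consists of:
\begin{itemize}
\item the set $\Gamma$ of the vertices of $\mathcal H$ together with a new letter $\#$;
\item four disjoint copies $T_1,\dots,T_4$ of the token alphabet;
\item two \emph{probes} $\py$ and $\pz$.
\end{itemize}
The letters $\#,\sigma,\tau$ and the gates are called \emph{walls}. Let $\tilde v_r$ be the reverse of $v_r$, and let $\px$ range over the probes. The congruence $\approx$ on $E^*$ has the following equations.
\begin{enumerate}
\item[E0.] A token of $T_t$ commutes with every letter that is neither in $T_t$ nor a $t$-column. Probes commute with columns.
\item[E1.] With tokens from $T_t$, for each $t$-column $a$ and each $t$-link $w$:
\[
\begin{array}{lll}
t=1,2:& v_rc_r\,a=v_r\,a\,c_r, & v_kc_k\,w=v_k\,w\,c_k;\\
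t=3,4:& a\,c_r\tilde v_r=c_r\,a\,\tilde v_r, & w\,c_k\tilde v_k=c_k\,w\,\tilde v_k .
\end{array}
\]
Here $r\ne\kappa(a)$, and $k$ is the colour of the last letter of $w$ for $t=1,2$ and of its first letter for $t=3,4$.
\item[E2.] $\sigma\px=\px\sigma$. Also, for each path $g'\mathbf a'g\,\mathbf a$ of $\mathcal H$, with $g$ a gate and $g'$ a gate or $\sigma$,
\[
W_1W_2\ g'\mathbf a'g\,\mathbf a\ W_3W_4\ \px\ =\ W_1W_2\ g'\,\px\ \mathbf a'g\,\mathbf a\ W_3W_4 .
\]
The word $W_t$ is over $T_t$. For $t=1,2$ it is $v_rc_r$, where $r$ is the colour of the $t$-column in $\mathbf a$. For $t=3,4$ it is $c_r\tilde v_r$, where $r$ is the colour of the $t$-column in $\mathbf a'$.
\item[E3.] For each path $g\,\mathbf a\,\tau$ of $\mathcal H$:\quad
$g\,\mathbf a\,\py\,\tau=g\,\mathbf a\,\tau\,\py$\quad and\quad $g\,\mathbf a\,\py\,\pz\,\tau=g\,\mathbf a\,\py\,\tau\,\pz$.
\item[E4.] $\#\,\py\,\pz=\#\,\pz\,\py$.
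\end{enumerate}

Informally, a probe can pass a gate only if the four tracks approve it. The equations E3 and E4 are harmless separately, and conflict when the same two probes can use both.

\begin{proposition}\label{prop:sorted}
The congruence $\approx$ satisfies the hypothesis of Lemma~\ref{lem:lift}.
\end{proposition}

\begin{proof}
Arrange the letters in the groups
\[
T_1,\quad T_2,\quad \Gamma\setminus\{\tau\},\quad T_3,\quad T_4,\quad \{\py\},\quad \{\pz\},\quad \{\tau\},
\]
and let $\to$ go from each letter to all letters of later groups. For $1\le i\le4$, put $c_r\to c_{r+i}$ within $T_1$ and $T_2$, and $c_r\to c_{r-i}$ within $T_3$ and $T_4$. For vertices with positions, put $\gamma\to\gamma'$ if the position of $\gamma'$ exceeds that of $\gamma$ by one of $1,\dots,9$ modulo $30$.

Since $3\cdot4<14$ and $3\cdot9<30$, there is no cycle of length at most three. Each commutation in E0 involves two different groups, so one of its sides is sorted. The paths in E1--E4 have at most ten vertices. By inspection, each left side there is sorted, and each right side is a product of two sorted words. \qed
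\end{proof}

\subsection{The classes of the congruence}

Let $w\in E^*$ be arbitrary. Its \emph{spine} is its projection onto $\Gamma$. Its \emph{track $t$} is its projection onto $T_t$ and the $t$-columns. Its \emph{probe line} is its projection onto probes and walls.

Declare two consecutive $t$-columns linked if the factor of the spine from one to the other is a $t$-link. Then track $t$, read in its direction, is a word of a counter system. Let $K_t$ be its component.

An occurrence of a gate $g$ is \emph{open} if the spine around it is a path $g'\mathbf a'g\,\mathbf a$ as in E2 and, for each $t$, the pair of $t$-columns in this path is live in $K_t$. An occurrence of $\tau$ is \emph{open} if it ends a factor $g\,\mathbf a\,\tau$ of the spine that is a path.

\begin{lemma}\label{lem:product}
The class of $w$ consists of all words with the same spine as $w$, with track $t$ in $K_t$ for every $t$, and with a probe line reachable from that of $w$ by the moves
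\begin{align*}
\mathrm{M1:}\quad&\sigma\px\leftrightarrow\px\sigma,\qquad g'g\,\px\leftrightarrow g'\px\,g&&(g\text{ an open gate}),\\
\mathrm{M2:}\quad&g\,\py\,\tau\leftrightarrow g\,\tau\,\py,\qquad g\,\py\,\pz\,\tau\leftrightarrow g\,\py\,\tau\,\pz&&(\tau\text{ open}),\\
\mathrm{M3:}\quad&\#\,\py\,\pz\leftrightarrow\#\,\pz\,\py .
\end{align*}
\end{lemma}

\begin{proof}
By the projection lemma, a word is determined modulo E0 by its six projections. The four kinds of tokens and the probes can be inserted into a spine independently, so every choice of projections consistent with the spine occurs. It follows that a side of an equation can be made to appear at a given place, using E0, iff each of its six projections is a factor at the corresponding place. A projection onto a track or the probe line imposes no condition if it is empty or a single letter of $\Gamma$.

No equation changes the spine. In an equation E1 for track $t$, the other tracks and the probe line impose no condition. So E1 performs exactly R1 and R2 on track $t$, whatever the state of the other projections. In the same way, $\sigma\px=\px\sigma$, E3 and E4 perform the first move of M1, M2 and M3, whatever the state of the tracks.

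The remaining equation of E2 changes no track. It requires the four tracks to display the factors that witness liveness, so it applies only at open gates. At an open gate, the tracks can be brought independently into these states and restored afterwards. This gives exactly the second move of M1. \qed
\end{proof}

\begin{proposition}\label{prop:no}
If the machine does not accept, then $\approx$ is representable.
\end{proposition}

\begin{proof}
Each $K_t$ is definable by Lemma~\ref{lem:two}, and the spine is a fixed word. By Lemma~\ref{lem:product} it remains to show that the set of reachable probe lines is definable, since the six lists of conditions together then define the class.

Call a wall \emph{closed} if it is neither $\sigma$ nor open. In particular every $\#$ is closed. Probes never cross closed walls. These walls therefore cut the probe line into segments that evolve independently, and we treat each segment separately.

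\emph{Case 1: the segment does not start at a $\#$.} Then M3 does not apply, and the order of the probes is fixed. Regard the walls inside the segment as columns and its probes as tokens, with $h_0=0$. Probe $j$ can always cross $\sigma$. It crosses an open gate at place $i$ iff $h_{i-1}=j-1$. It crosses an open $\tau$ at place $i$ iff either it is $\py$ and $h_{i-1}=j-1$, or probes $j-1,j$ are $\py,\pz$ and $h_{i-1}=j-2$. This system is left-determined, so Lemma~\ref{lem:two} applies.

\emph{Case 2: the segment starts at a $\#$.} The wall preceding an open gate or an open $\tau$ of the segment is a gate or $\sigma$, and is joined to it by a path in the spine. That wall is not $\#$, so it lies inside the segment too.

Suppose that the segment contains $\tau$. Walking backwards from it, we find a path \eqref{eq:path} in the spine with all gates open. Consider counter $t\in\{1,2\}$ between two successive $\zero$ operations. By Lemma~\ref{lem:counter}(1) for track $t$, all partial sums of the effects are non-negative. By the same lemma for track $t+2$, their total is non-positive. So the path is legal for both counters, and the machine accepts, a contradiction.

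Hence the walls inside the segment are occurrences of $\sigma$ and open gates, and the first of them, if any, is $\sigma$. Call the space between $\#$ and the next wall the first gap. The leftmost probe outside the first gap can always cross the wall on its left. This is clear for $\sigma$. For a gate, the gap before it is not the first one, so it is empty and M1 applies. Thus, from any shuffle, all probes can be gathered in the first gap. There M3 exchanges the first two probes if their labels differ, and no other reordering ever happens.

The reachable words of the segment are therefore defined by three conditions. The probes stay within the segment. The walls keep their order. The probes keep their order, except for the first two if their labels differ. \qed
\end{proof}

\begin{proposition}\label{prop:yes}
If the machine accepts, then $\approx$ is not representable.
\end{proposition}

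\begin{proof}
Take as spine $\#$ followed by the path \eqref{eq:path} of an accepting run. A legal sequence ending in $\zero$ stays legal when it is reversed and negated. So Lemma~\ref{lem:counter}(2) supplies four tracks for which all gates are open. Take the probe line $\#\,\py\,\pz\,\sigma g_1\ldots g_n\tau$.

By M1 and M3, as in Case 2 above, the two probes can be placed anywhere between $\#$ and $\tau$, in either order. By M2 we then pass from $\py\pz\tau$ through $\py\tau\pz$ to $\tau\py\pz$. Using E0, we get a word $w\,\tau\py\pz$ in the class. The order of $\py$ and $\pz$ is not constant on the class. If the class were definable, it would therefore contain $w\,\tau\pz\py$.

But no move enters the relative order $\tau\pz\py$ from another one. The probes are exchanged only to the left of $\tau$, and $\pz$ crosses $\tau$ only when $\py$ is to the left of both. So the class is not definable. \qed
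\end{proof}

\begin{theorem}\label{th:und}
Representability of a finitely presented event-preserving congruence is $\Pi^0_1$-complete. This remains true for absorbing monoids, and for congruences on words.
\end{theorem}

\begin{proof}
Each class is finite and computable, so \eqref{eq:rep} is decidable for each $s$. Hence the problem is in $\Pi^0_1$. Hardness for words follows from Propositions~\ref{prop:no} and~\ref{prop:yes}. Proposition~\ref{prop:sorted} and Lemma~\ref{lem:lift} transfer it to absorbing monoids. \qed
\end{proof}

\section{Conclusion and Future Work}

The representation theorem for g-comtraces does not rely on steps and equations being given by relations on events. Under cancellation, it holds exactly when the monoid is a trace monoid on its indivisible steps and the steps satisfy B1--B3. Without cancellation, representable congruences are much more varied, and no algorithm recognizes them.

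Our reduction needs both left contexts, on tracks $1$ and $2$, and right contexts, on tracks $3$ and $4$. We do not know whether representability is decidable when all equations have the form $wab=wba$. It would also be interesting to find the analogue of block alphabets for runs that are interval orders.

\appendix
\section{Proof of Lemma~\ref{lem:counter}}

We use the moves R1 and R2$'$, and write $\kappa_i=\kappa(a_i)$.

\begin{proof}
1. Shift the indices so that the given $\zero$ is $o_0$ and the next one is $o_{p+1}$. We may assume $p\ge1$. We must show that $x_i=e_1+\dots+e_i\ge0$ for $1\le i\le p$.

Let $J_i$ be the set of tokens that occur on both sides of column $i$ within the component. It is an interval of the token word, since $h_i$ changes by one at a time.

For $1\le i\le p+1$, let $q_i$ be the token $c_r$ in a factor witnessing that $(a_{i-1},a_i)$ is live. Its colour is $\kappa_i\neq\kappa_{i-1}$, so R1 gives $q_i\in J_{i-1}$. For $i\le p$ the pair is linked, so also $q_i\in J_i$. Hence $J=J_0\cup\dots\cup J_p$ is an interval. Both rules require the colour of the moving token to be one more than that of its predecessor. We can therefore number all tokens by consecutive integers so that, within $J$, number and colour agree modulo $14$.

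The pair $(a_{-1},a_0)$ is not linked, so $J_0$ has no token of colour $\kappa_0$. Thus $J_0$ lies strictly between $b_0$ and $b_0+14$ for some integer $b_0$ congruent to $\kappa_0$. Put
\[
b_i=b_0+4i+2x_i\qquad(0\le i\le p).
\]
These numbers are even and increasing, and $b_i$ is congruent to $\kappa_i$ modulo $14$.

\emph{Upper bound: $\max J_i<b_i+14$.} This holds for $i=0$. Assume it for $i-1$. Then $q_i<b_i+14$. If the bound failed for $i$, the interval $J_i$ would contain the token $b_i+14$. This token has colour $\kappa_i$, so it crosses column $i$ by R2$'$. It can then cross column $i-1$ by R1, contradicting the bound for $i-1$.

\emph{Lower bound: $\min J_i\ge b_0+4i$.} This holds for $i=0$. Assume it for $i-1$. Let $j\in J_i$ have a colour other than $\kappa_i$. It crosses column $i$ by R1, and at that moment token $j-4$ is to the right of column $i-1$. The tokens before $\min J_{i-1}$ are always to the left of that column. Hence $j\ge b_0+4i$. In particular this holds for $j=q_{i+1}$. If the bound failed for $i$, the interval $J_i$ would thus contain $b_0+4i-1$. This number is odd, so its colour is not $\kappa_i$, and we have a contradiction.

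For $1\le i\le p$, the token $q_i\in J_i$ is congruent to $b_i$. The two bounds give $b_0+4i\le q_i\le b_i$, that is, $x_i\ge0$.

\medskip
2. Choose an integer $b_0\ge14$ congruent to $\kappa_0$, and put
\[
\ell_i=b_0+4i,\qquad b_i=\ell_i+2x_i\ge\ell_i,\qquad H_i=[\ell_i,\ b_i+13].
\]
Again $b_i$ is congruent to $\kappa_i$, and $2\le b_i-b_{i-1}\le6$. Take tokens $1,\dots,b_n+13$, where token $j$ has colour $j$ modulo $14$.

We show by induction on $i$ that, in the system of columns $0,\dots,i$, the component of $(\ell_0,\dots,\ell_i)$ contains all non-decreasing vectors in $H_0\times\dots\times H_i$. Let $\ell_i<j\le b_i+13$. By Lemma~\ref{lem:two}, it suffices to find a non-decreasing vector in $H_0\times\dots\times H_{i-1}$ that lets token $j$ cross column $i$.
\begin{itemize}
\item Suppose $j$ is not congruent to $b_i$. Take $h_k=\ell_k$ for $k<i$. Then $h_{i-1}\le\ell_i-4\le j-5$, and R1 applies.
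\item Suppose $j$ is congruent to $b_i$. Then $\ell_i<j\le b_i$, so $x_i>0$. Hence $i\ge1$, and by legality $(a_{i-1},a_i)$ is linked. Take $h_{i-1}=j-1\in H_{i-1}$, and $h_k=\ell_k$ for $k\le i-2$. Then $h_{i-2}\le j-5$, and R2$'$ applies.
\end{itemize}

Finally, fix $1\le i\le n$. Take $h_k=\ell_k$ for $k\le i-2$, $h_{i-1}=b_i$, and $h_k=b_k$ for $k\ge i$. This vector belongs to the component. Columns $i-1$ and $i$ are adjacent in it, and are immediately preceded by the tokens $b_i-4,\dots,b_i$. So $(a_{i-1},a_i)$ is live. \qed
\end{proof}

\end{document}
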